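\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\title{Optimal rates for opportunistic approachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\ep{\varepsilon}
\newcommand\og{\overline{g}}
\newcommand\qed{\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
In opportunistic approachability, a player faces an opponent who happens to stay in a convex set $Q$ of mixed actions, and he tries to do as well as if $Q$ had been announced. When $Q$ is announced, Blackwell's strategy converges at rate $T^{-1/2}$. When it is not, the best general rate known is $T^{-1/3}$. We prove that Blackwell's rate cannot be recovered, and we determine the optimal exponents.

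If the mixed actions of the opponent are observed, the exponent is $1/3$: for every $\ep>0$ there is a finite game, with payoffs in $\R^3$, in which no strategy achieves the rate $T^{-1/3-\ep}$. More precisely, for a player with $A$ actions, $A$ being at least polylogarithmic in $T$, the optimal rate is $\min\{A^{1/6}T^{-1/3},T^{-1/4}\}$ up to logarithmic factors.

If only the realized actions are observed, the optimal exponent for approaching a given target is $1/4$.

One step of the main lower bound resembles the perturbation of mixed actions by quitting actions, due to Flesch, Laraki and Perchet. The opponent plays a long chain of Big-Match games, along a random walk in the space of directions.
\end{abstract}

\section{Introduction}

We ask what it costs, in a repeated game with vector payoffs, not to know in advance which actions the opponent is going to use.\smallskip

\textbf{Classical approachability} goes back to Blackwell~\cite{Bla56}. Player~1 wants the average of the stage payoffs $g(x_t,y_t)\in\R^d$ to end up near a closed convex set $\cC$. He can achieve this exactly when every mixed action $y$ of player~2 has a reply $x$ with $g(x,y)\in\cC$, and the distance after $T$ stages is then $O(T^{-1/2})$. If player~2 is confined to a known convex set $Q$ of mixed actions, the same holds, and only the actions in $Q$ need a reply.\smallskip

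\textbf{Opportunistic approachability}, introduced by Bernstein, Mannor and Shimkin~\cite{BMS14}, asks for such a guarantee when $Q$ is unknown. They obtained it by replying to a calibrated forecast, at a rate whose exponent deteriorates with the dimension. Mannor, Perchet and Stoltz~\cite{MPS14} reached the rate $T^{-1/4}$ in the closely related model of unknown games. Recently, Marinov, Mohri, Okoroafor, Schneider and Zimmert~\cite{MMOSZ26} obtained $T^{-1/4}$ with an efficient algorithm, $T^{-1/3}$ with an inefficient one, and $T^{-1/2}$ when the action set of the opponent has dimension at most two. These results leave open the optimal rate, and in particular whether Blackwell's rate holds in every finite game. We know of no earlier lower bound beyond the classical $T^{-1/2}$.\smallskip

\textbf{An analogy with quitting actions:} One step of our answer resembles an idea of Flesch, Laraki and Perchet~\cite{FLP16}, who studied approachability in games where some actions end the play. Building on Laraki~\cite{Lar10}, they perturb a mixed action $y$ by a measure $\beta$ on the quitting actions, and they evaluate the result through ratios of the form
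\[
\frac{g(x,y)+g^\star(x,\beta)}{1+p^\star(x,\beta)},
\]
where $g^\star$ and $p^\star$ are the payoff and the mass carried by the quitting actions. Such a perturbation is carried out by quitting with a small probability at every stage, which turns a single irreversible event into a flow of payoffs. In their Big-Match games of type II, where only player~2 can quit, player~1 must therefore be prepared for that event at all times.

Our games have no absorbing state, but the convex hull of the past actions of player~2 is irreversible. We give her two actions, either of which she may use, but not both, if the target is to remain approachable against that hull. They play the role of quitting actions. She perturbs a waiting action by both of them. The perturbed action has no good reply, although the hull of what she actually plays always satisfies Blackwell's condition. Player~1 must either pay for protection at every stage or lose when she quits.\smallskip

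\textbf{Main contributions:} (1) With observed mixed actions, the exponent $1/3$ of~\cite{MMOSZ26} is optimal over finite games, whatever the dependence of the constants on the game. (2) Up to logarithms, the optimal rate with $A$ actions is $\min\{A^{1/6}T^{-1/3},T^{-1/4}\}$, once $A$ is polylogarithmic in $T$. Hence the exponent $1/4$ of~\cite{MPS14,MMOSZ26} is optimal among bounds that are polylogarithmic in $A$. (3) With hidden mixed actions, the optimal exponent is $1/4$, even when the constants may depend on the game. (4) These lower bounds use a given target in $\R^3$. For a given target in the plane and observed mixed actions, Blackwell's rate is restored up to logarithms.\smallskip

\textbf{Related literature:} Our upper bounds use the block scheme of~\cite{MPS14}, in which a scalar algorithm is run in each block; see also~\cite{MMOSZ26}. Comparing the payoffs with those of the response function at auxiliary points is due to Bernstein and Shimkin~\cite{BS15}. Our scalar algorithm is a center-of-gravity method, as in Gollapudi et al.~\cite{Gol21}. What we add on this side is the sharp dependence on $A$. In the lower bounds, the slow disclosure of a direction by a martingale is the device behind the error term of repeated games with incomplete information (Zamir~\cite{Zam72}). Lemma~\ref{LM:compare} combines the comparison of integers through their longest common prefix (Nisan~\cite{Nis93}) with the reuse of coordinates across scales, as in Assouad's embedding theorem~\cite{Ass83}.\smallskip

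\textbf{Applications:} Approachability is used when several criteria must be controlled at once, and opportunistic strategies aim to profit from an environment that is milder than the worst case. Our results give the price of this adaptivity. In the games used for the lower bounds, player~2 simply picks a payoff matrix at each stage, so these bounds also apply to the unknown games of~\cite{MPS14}.

\section{Model and Main Results}

\paragraph{Games with vector payoffs.} The players have finite action sets $\cI$ and $\cJ$, and $A=|\cI|$. The payoff $g:\cI\times\cJ\to\R^d$ satisfies $\|g(i,j)\|\le1$ for the Euclidean norm, and it is extended bilinearly. At each stage $t\le T$, the players simultaneously choose $x_t\in\Delta(\cI)$ and $y_t\in\Delta(\cJ)$. We write $Q_T=\mathrm{conv}\{y_1,\dots,y_T\}$.

\paragraph{Monitoring and strategies.} With \emph{observed mixed actions}, player~1 learns $y_t$ after stage $t$, and the stage payoff is $g_t=g(x_t,y_t)$. With \emph{hidden mixed actions}, an action $j_t$ is drawn from $y_t$, player~1 learns only $j_t$, and $g_t=g(x_t,j_t)$. In both cases $\og_T=\frac1T\sum_{t\le T}g_t$. Player~1 knows the game and $T$, and he may use private randomization. Our upper bounds hold against adaptive opponents, while our lower bounds use sequences fixed in advance.

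\paragraph{Blackwell's condition.} For a nonempty closed convex set $\cC\subset\R^d$ and a compact convex set $Q\subset\Delta(\cJ)$, let
\[
e_\cC(Q)=\max_{y\in Q}\min_{x\in\Delta(\cI)}d_\cC(g(x,y)),
\]
where $d_\cC$ is the distance to $\cC$. If $e_\cC(Q)=0$, and if player~1 knows $Q$ and that all $y_t$ lie in it, he can guarantee $\E\,d_\cC(\og_T)\le2/\sqrt T$ under either monitoring~\cite{Bla56}.

\paragraph{Objectives.} A \emph{response function} is any map $x^*:\Delta(\cJ)\to\Delta(\cI)$. It defines the sets
\[
S(Q)=\overline{\mathrm{conv}}\,\{g(x^*(y),y)\ ;\ y\in Q\}.
\]
The goal of player~1 is to make $d_{S(Q_T)}(\og_T)$ small. Given a target $\cC$, a \emph{best response} is a response function such that $x^*(y)$ minimizes $d_\cC(g(\cdot,y))$. For a best response, $d_\cC\le e_\cC(Q)$ on $S(Q)$, and so
\begin{equation}\label{EQ:two}
d_\cC(\og_T)-e_\cC(Q_T)\le d_{S(Q_T)}(\og_T).
\end{equation}
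We prove our lower bounds for the left-hand side, so they hold for both quantities. With hidden mixed actions, $Q_T$ can only be estimated and $S(Q)$ need not be continuous in $Q$. In that case we measure performance by the left-hand side.

\paragraph{The cube games.} In the game $\Gamma_A$, the set $\cJ$ consists of all maps $j:\cI\to\{-\frac12,\frac12\}^3$, and $g(i,j)=j(i)$. The target is the cone
\[
\cC_0=\{(u_0,u_1,u_2)\in\R^3\ ;\ u_0+|u_1|+|u_2|\le0\}.
\]
Neither the game nor the target depends on $T$.

\paragraph{Main results.} The letters $c$ and $K$ denote positive absolute constants, whose values may change from one occurrence to the next. Put
\[
\rho(A,T)=\min\{A^{1/6}T^{-1/3},\,T^{-1/4}\}.
\]

\begin{theorem}[Observed Mixed Actions]\label{TH:obs} There is a constant $K$ for which the following holds.
\begin{description}
\item \textsc{Upper bound:} For every game, response function and horizon, player~1 has a deterministic strategy that guarantees
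\[
d_{S(Q_T)}(\og_T)\le K\ln(2A)\ln(2T)\,\rho(A,T).
\]
\item \textsc{Lower bound:} Let $0<\ep\le\frac1{24}$, $A\ge K\ep^{-6}$ and $T\ge K\ep^{-8}$. For every strategy of player~1 in $\Gamma_A$, there is a sequence $y_1,\dots,y_T$ such that $e_{\cC_0}(Q_T)=0$ and
\[
\E\,d_{\cC_0}(\og_T)\ge\frac{\ep^9\,T^{-18\ep}}{K\ln T}\,\rho(A,T).
\]
\end{description}
\end{theorem}

\begin{theorem}[Hidden Mixed Actions]\label{TH:hid} There is a constant $K$ for which the following holds.
\begin{description}
\item \textsc{Upper bound:} For every game, target $\cC$ and horizon, player~1 can guarantee
\[
\E\big[d_\cC(\og_T)-e_\cC(Q_T)\big]\le K\sqrt{\ln(2A)}\;T^{-1/4}.
\]
\item \textsc{Lower bound:} The lower bound of Theorem~\ref{TH:obs} holds with $T^{-1/4}$ in place of $\rho(A,T)$.
\end{description}
\end{theorem}

Taking $\ep$ constant, and then $\ep=1/\ln T$, gives the following.

\begin{corollary}[Optimal Rates]\ 
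\begin{description}
\item \textsc{In a fixed game:} For every $\eta>0$ there is an $A$ such that, in $\Gamma_A$ and for all large $T$, player~1 cannot guarantee the error $T^{-1/3-\eta}$ with observed mixed actions, nor the error $T^{-1/4-\eta}$ with hidden ones.
\item \textsc{In the worst case:} Let $d\ge3$, let $T$ be large and let $A\ge K\ln^6T$. Up to factors polylogarithmic in $AT$, the optimal rate over all games with $A$ actions is $\rho(A,T)$ with observed mixed actions, and $T^{-1/4}$ with hidden ones.
\end{description}
\end{corollary}

The lower bound of Theorem~\ref{TH:obs} cannot be reproduced with a target in the plane.

\begin{proposition}[Planar Targets]\label{PR:plane} Let $d=2$, let $\cC$ be given and let mixed actions be observed. Player~1 has a strategy such that, whenever $e_\cC(Q_T)=0$,
\[
d_\cC(\og_T)\le K A^{1/4}\sqrt{\ln(2A)\ln(2T)/T}.
\]
\end{proposition}

\paragraph{Outline of the Paper.} The lower bounds are proved in Section~\ref{SE:lower}, and the upper bounds in Section~\ref{SE:upper}. Section~\ref{SE:ex} illustrates the construction on examples. Example~\ref{EX:round} can be read first.

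\section{Lower Bounds}\label{SE:lower}

Player~2 will visit the sites of a planar grid, each of which stands for a direction in which $\cC_0$ can be left. At each new site she makes player~1 lose in the corresponding direction. To keep Blackwell's condition true, each direction needs one action of player~1 that is safe at all sites. This action has to know on which side of every other site it lies, and we start with a tool for that purpose.

\subsection{An auxiliary tool: Comparing integers in bounded dimension}

On $\R^{2m}=\R^m\times\R^m$, let $\Omega((p,q),(p',q'))=\langle p,q'\rangle-\langle q,p'\rangle$. This form is antisymmetric, and $|\Omega(\psi,\psi')|\le\|\psi\|\|\psi'\|$.

\begin{lemma}\label{LM:compare}
For every $0<\ep\le\frac12$ there is an integer $m\le K\ep^{-6}$ with the following property. For every $P\ge2$, the unit ball of $\R^{2m}$ contains vectors $\psi_1,\dots,\psi_P$ such that
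\[
\Omega(\psi_k,\psi_l)\ge\tfrac12\ep^2P^{-6\ep}\quad\text{whenever }k>l.
\]
\end{lemma}

\textbf{Proof.} Put $\alpha=1-\ep$, $\eta=\ep^2/12$ and $L=\lceil\ep^{-1}\ln(24/\ep^2)\rceil$, so that $\alpha^L\le\ep^2/24$. Let $m=3+\lceil2\eta^{-2}\ln(6\cdot4^L)\rceil$, which is at most $K\ep^{-6}$.

Consider the binary tree of words over $\{-1,1\}$ of length at most $h=\lceil\log_2P\rceil$. We write $|\nu|$ for the length of $\nu$, and $\mu\prec\nu$ if $\mu$ is a proper prefix of $\nu$. In that case, $s(\mu,\nu)$ is the letter that follows $\mu$ in $\nu$. We will attach a unit vector $e_\nu\in\R^m$ to each word of length less than $h$. For every word $\nu$, set
\[
\Psi_\nu=(p_\nu,q_\nu)=\sum_{\mu\prec\nu}\alpha^{|\mu|}\big(s(\mu,\nu)e_\mu,\;e_\mu\big).
\]

\textbf{Part a.} We choose the $e_\nu$ one at a time, in order of increasing length, so that
\begin{itemize}
\item[(i)] $e_\nu$ is orthogonal to $p_\nu$ and to $q_\nu$;
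\item[(ii)] $|\langle e_\mu,e_\nu\rangle|\le\eta$ whenever $\mu\ne\nu$ are at distance at most $2L$ in the tree.
\end{itemize}
To do so, draw $e_\nu$ uniformly from the unit sphere of the subspace given by (i), which has dimension at least $m-2$. There are fewer than $3\cdot4^L$ constraints in (ii). By the standard bound on spherical caps, each fails with probability at most $2e^{-(m-2)\eta^2/2}$. Our choice of $m$ thus leaves a positive probability of success.

Now fix a word $\nu$. Consider a family of pairs $(\mu,\mu')$ of distinct words extending $\nu$ (one of them may equal $\nu$), with at most one pair for each value of $(|\mu|,|\mu'|)$. Property (ii) applies when both lengths are at most $|\nu|+L$. Hence
\begin{equation}\label{EQ:cross}
\sum_{(\mu,\mu')}\alpha^{|\mu|+|\mu'|}\,|\langle e_\mu,e_{\mu'}\rangle|\le\alpha^{2|\nu|}\,\frac{\eta+2\alpha^L}{\ep^2}\le\frac{\alpha^{2|\nu|}}6.
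\end{equation}

\textbf{Part b.} Let $k>l$ be two leaves, in lexicographic order, and let $\nu$ be their longest common prefix. Write $\Psi_k=\Psi_\nu+\varphi_k$ and $\Psi_l=\Psi_\nu+\varphi_l$. Then
\[
\Omega(\Psi_k,\Psi_l)=\Omega(\varphi_k,\varphi_l)+\Omega(\varphi_k,\Psi_\nu)+\Omega(\Psi_\nu,\varphi_l).
\]
The first term is
\[
\sum_{\nu\preceq\mu\prec k}\ \sum_{\nu\preceq\mu'\prec l}\alpha^{|\mu|+|\mu'|}\big(s(\mu,k)-s(\mu',l)\big)\langle e_\mu,e_{\mu'}\rangle.
\]
The pair $(\nu,\nu)$ contributes $2\alpha^{2|\nu|}$. By \eqref{EQ:cross}, the other pairs contribute at most $\alpha^{2|\nu|}/3$ in absolute value. The second term is
\[
\sum_{\nu\preceq\mu\prec k}\alpha^{|\mu|}\big(s(\mu,k)\langle e_\mu,q_\nu\rangle-\langle e_\mu,p_\nu\rangle\big).
\]
By (i), we may replace $q_\nu$ by $q_\nu-q_\mu$ and $p_\nu$ by $p_\nu-p_\mu$. Both differences are sums of terms $\pm\alpha^{|\mu'|}e_{\mu'}$ over $\nu\preceq\mu'\prec\mu$. So \eqref{EQ:cross} bounds the second term by $\alpha^{2|\nu|}/3$ in absolute value, and the third is bounded in the same way. Since $|\nu|\le\log_2P$ and $\alpha\ge e^{-2\ep}$, we obtain
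\[
\Omega(\Psi_k,\Psi_l)\ge\alpha^{2|\nu|}\ge P^{-6\ep}.
\]
Finally $\|\Psi_k\|\le\sqrt2/\ep$. It remains to multiply the vectors of the first $P$ leaves by $\ep/\sqrt2$. \qed

\subsection{A random walk on directions}

Fix $\ep$, $A$ and $T$ as in Theorem~\ref{TH:obs}. Let $m$ be given by Lemma~\ref{LM:compare}, and put
\[
\gamma=\tfrac12\ep^2T^{-6\ep},\qquad\Lambda=6\sqrt m\le K\ep^{-3}.
\]
We have $\gamma^2T\ge\ep^4\sqrt T/4$. By taking the constant of the theorem large, we may therefore assume that $\gamma^2T$ is larger than any given constant, and that $A\ge16m+4$. Two integers will be chosen later: $N\ge1$ with $2N+1\le T$, and a power of two $n\le A/4$. Lemma~\ref{LM:compare} provides $\psi_{-N},\dots,\psi_N$ in the unit ball of $\R^{2m}$ with $\Omega(\psi_k,\psi_l)\ge\gamma$ for $k>l$.

\paragraph{Directions.} For $z\in[-1,1]^2$ and $u\in\R^3$, let $f_z(u)=u_0+z_1u_1+z_2u_2$. Then $u\in\cC_0$ if and only if $f_z(u)\le0$ for all $z$. Moreover $f_z(u)\le\sqrt3\,d_{\cC_0}(u)$.

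\paragraph{Tables.} Let $\Xi$ be the $\ell_1$-ball of radius $\Lambda$ in the space of vectors
\[
\xi=(\chi_1,\chi_2,\zeta,b)\in\R^{2m}\times\R^{2m}\times\R\times\R^n.
\]
It has $2(4m+1+n)\le A$ vertices. Assign each vertex to one action $i\in\cI$, assign $0$ to the remaining actions, and call $\xi^i$ the point assigned to $i$. A mixed action $x$ then stands for the point $\xi=\sum_ix_i\xi^i$, which ranges over $\Xi$. We write $\xi_t$ for the point chosen at stage $t$.

A \emph{table} is an affine map $U:\Xi\to[-5\Lambda,5\Lambda]^3$. Player~2 \emph{plays} $U$ by choosing the mixed action $y$ under which the $3A$ coordinates of $j$ are independent and $j(i)$ has mean $U(\xi^i)/(10\Lambda)$. Then $g(x,y)=U(\xi)/(10\Lambda)$. Each coordinate of the affine maps defined below has a constant term of size at most $2$ and coefficients of size at most $3$, so these maps are tables.

\paragraph{Sites.} A \emph{site} is a point $k=(k_1,k_2)\in\{-N,\dots,N\}^2$. To each site we attach the \emph{slope} $a_k(\xi)\in\R^2$ and the \emph{protection} $\pi_k(\xi)\in\R$, defined by
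\[
a_k(\xi)=-\big(\Omega(\chi_1,\psi_{k_1}),\,\Omega(\chi_2,\psi_{k_2})\big),\qquad
\pi_k(\xi)=\zeta+\sum_{i=1}^2\big(\|\psi_{k_i}\|^2-2\langle\chi_i,\psi_{k_i}\rangle\big).
\]
We also attach to it a vector of signs $\sigma(k)\in\{-1,1\}^n$. All these signs are independent and uniform. Let $H$ be a Hadamard matrix of order $n$, with rows $H_1,\dots,H_n$: its entries are $\pm1$ and $HH^\top=n\,\mathrm{Id}$.

Given $z\in[-1,1]^2$, choose a site $l$ with $|z_i-l_i/N|\le\frac1{2N}$ for $i=1,2$, and define
\[
\xi^{(z)}=\big(\psi_{l_1},\ \psi_{l_2},\ \|\psi_{l_1}\|^2+\|\psi_{l_2}\|^2,\ n^{-3/2}H^\top\sigma(l)\big).
\]

\begin{lemma}\label{LM:safe}
The point $\xi=\xi^{(z)}$ belongs to $\Xi$, and its last component satisfies $\langle H_r,b\rangle=\sigma_r(l)/\sqrt n$ for every $r$. Moreover $a_l(\xi)=0$ and $\pi_l(\xi)=0$, while for every site $k\ne l$,
\[
\langle z-k/N,\,a_k(\xi)\rangle\le-\frac\gamma{2N}\qquad\text{and}\qquad\gamma^2\le\pi_k(\xi)\le8.
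\]
\end{lemma}

\textbf{Proof.} We have $Hb=\sigma(l)/\sqrt n$ and $\|b\|_1\le\sqrt n\,\|b\|=1$. Hence $\|\xi\|_1\le2\sqrt{2m}+3\le\Lambda$.

If $k_i=l_i$, then $\Omega(\psi_{l_i},\psi_{k_i})=0$. If $k_i\ne l_i$, then $z_i-k_i/N$ and $\Omega(\psi_{l_i},\psi_{k_i})$ both have the sign of $l_i-k_i$, and their absolute values are at least $\frac1{2N}$ and $\gamma$. This proves the claims on the slope.

Finally, $\pi_k(\xi)=\sum_i\|\psi_{l_i}-\psi_{k_i}\|^2$. When $k_i\ne l_i$, we have $\|\psi_{l_i}-\psi_{k_i}\|\ge|\Omega(\psi_{l_i}-\psi_{k_i},\psi_{k_i})|\ge\gamma$. \qed

\paragraph{The schedule.} Player~2 runs a simple random walk on $\mathbb Z^2$, independent of the signs, from the origin until it hits the boundary of $\{-N,\dots,N\}^2$. Let $k^1,\dots,k^R$ be the distinct sites it visits, in order of first visit. The last of them is the point where the walk stops.

Given an integer $B$ with $(2N+1)^2B\le T$, the first $RB$ stages are cut into $R$ \emph{phases} of length $B$. The tables played in phase $s$ are determined by $k^s$, by $\sigma(k^s)$ and by fresh coins. After the last phase, player~2 plays the null table. We write $U_t$ for the table of stage $t$.

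\begin{lemma}\label{LM:walk}
Under either monitoring, suppose that such a schedule has the following two properties, for some $G\ge0$.
\begin{itemize}
\item[(a)] For every realization, $f_z(U_t(\xi^{(z)}))\le0$ for all $t$ and all $z\in[-1,1]^2$.
\item[(b)] For every strategy of player~1, conditionally on $s\le R$ and on $k^1,\dots,k^s$, the sum of $f_{k^s/N}(U_t(\xi_t))$ over phase $s$ has expectation at least $G$.
\end{itemize}
Then for every strategy of player~1 there is a sequence $y_1,\dots,y_T$ with $e_{\cC_0}(Q_T)=0$ and
\[
\E\,d_{\cC_0}(\og_T)\ge\frac{c\,N^2G}{\Lambda\,T\ln T}.
\]
\end{lemma}

\textbf{Proof.} Fix a realization and $y\in Q_T$. By (a), $\max_z\min_xf_z(g(x,y))\le0$. The minimax theorem gives an $x$ with $f_z(g(x,y))\le0$ for all $z$, that is, $g(x,y)\in\cC_0$. Thus $e_{\cC_0}(Q_T)=0$ for every realization.

Let $z^*=k^R/N$. Given all the random choices of player~2 and the play before stage $t$, the payoff $g_t$ has the same mean as $U_t(\xi_t)/(10\Lambda)$. Therefore
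\[
10\sqrt3\,\Lambda T\;\E\,d_{\cC_0}(\og_T)\ge\sum_{t\le T}\E f_{z^*}(U_t(\xi_t)).
\]
For $t$ in phase $s$, the vector $U_t(\xi_t)$ is a function of $k^1,\dots,k^s$ and of variables independent of the walk. The stopped walk is a bounded martingale, so the conditional mean of $z^*$ given these data is $k^s/N$. As $f_z$ is affine in $z$, we may replace $z^*$ by $k^s/N$ in phase $s$. By (b), the right-hand side is at least $G\,\E R$.

The squared norm of the walk, minus the time, is a martingale. So the expected duration of the walk is at least $N^2$. Given that a site is visited, the expected number of visits to it is at most $K\ln(2N)$, by the classical estimate of the Green function of a planar disc~\cite[Section~1.6]{Law91}. Hence $\E R\ge cN^2/\ln T$.

The random sequence of player~2 does not depend on the play of player~1. One of its realizations therefore does at least as well as the average. \qed

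\subsection{The exponent $1/3$ cannot be improved with observed mixed actions}

\textbf{Proof of the lower bound of Theorem~\ref{TH:obs}.} Let $n$ be the largest power of two that is at most $\min\{A/4,\sqrt{\gamma T}/40\}$. Set
\[
N=\Big\lfloor\Big(\frac{\gamma T}{153\sqrt n}\Big)^{1/3}\Big\rfloor,\qquad M=\Big\lceil\frac{16N}{\gamma\sqrt n}\Big\rceil,\qquad\beta=\frac1M,\qquad B=nM.
\]
Since $\gamma T\ge1600n^2$, we have $N\ge\sqrt n$. It follows that $M\le17N/(\gamma\sqrt n)$, and that $(2N+1)^2B\le153N^3\sqrt n/\gamma\le T$.

With $\kappa=\gamma^2/2$, define the \emph{waiting table} and the \emph{quitting tables} of a site $k$ by
\begin{align*}
W_k(\xi)&=\Big(\frac{\beta\,\pi_k(\xi)}{\sqrt n}-\langle k/N,a_k(\xi)\rangle,\ \ a_k(\xi)\Big),\\
U^{\pm}_{k,r}(\xi)&=\Big(\frac{\kappa-\pi_k(\xi)}{\sqrt n}\mp\kappa\langle H_r,b\rangle,\ \ 0,\ 0\Big),\qquad r=1,\dots,n.
\end{align*}
The phase of site $k$ consists of $n$ rounds of $M$ stages. In round $r$, as long as she has not quit, player~2 plays $W_k$ with probability $1/(1+\beta)$ and quits with probability $\beta/(1+\beta)$. To quit, she plays $U_{k,r}^+$ if $\sigma_r(k)=1$, and $U_{k,r}^-$ otherwise. She then plays the null table until the end of the round. We check the two properties of Lemma~\ref{LM:walk}.

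\textbf{Part a.} Fix $z$, let $l$ be its site, and let $\xi=\xi^{(z)}$. We have
\[
f_z(W_k(\xi))=\langle z-k/N,a_k(\xi)\rangle+\beta\pi_k(\xi)/\sqrt n.
\]
By Lemma~\ref{LM:safe}, this is $0$ if $k=l$. Otherwise it is at most $-\gamma/(2N)+8\beta/\sqrt n$, which is nonpositive by the choice of $M$. For the quitting table that is actually used at site $k$ in round $r$, the value of $f_z$ at $\xi$ is
\[
\big(\kappa-\pi_k(\xi)-\kappa\,\sigma_r(k)\sigma_r(l)\big)/\sqrt n.
\]
This is $0$ if $k=l$, and at most $(2\kappa-\gamma^2)/\sqrt n=0$ otherwise.

\textbf{Part b.} Consider a stage of round $r$ at site $k$, before player~2 has quit. The sign $\sigma_r(k)$ has not been used yet. Given the past, she is thus playing $W_k$ perturbed by the measure that puts mass $\beta/2$ on each of $U^+_{k,r}$ and $U^-_{k,r}$. In the direction $z=k/N$, for \emph{every} $\xi$,
\begin{equation}\label{EQ:perturb}
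\frac{f_z(W_k(\xi))+\frac\beta2f_z(U^+_{k,r}(\xi))+\frac\beta2f_z(U^-_{k,r}(\xi))}{1+\beta}=\frac\beta{1+\beta}\cdot\frac\kappa{\sqrt n},
\end{equation}
because the terms in $\pi_k(\xi)$ and in $b$ cancel. Summing over the round, we obtain $\kappa/\sqrt n$ times the probability that she quits. That probability is $1-(1+1/M)^{-M}\ge\frac12$. So (b) holds with $G=\kappa\sqrt n/2$.

\textbf{Part c.} We have $N\ge c(\gamma T/\sqrt n)^{1/3}$ and $n\ge c\sqrt\gamma\,\min\{A,\sqrt T\}$. Lemma~\ref{LM:walk} gives
\[
\E\,d_{\cC_0}(\og_T)\ge\frac{c\,\gamma^{8/3}\,n^{1/6}\,T^{-1/3}}{\Lambda\ln T}\ge\frac{c\,\gamma^3}{\Lambda\ln T}\,\rho(A,T).
\]
Since $\gamma^3/\Lambda\ge c\,\ep^9T^{-18\ep}$, the bound follows. \qed

\subsection{The exponent $1/4$ cannot be improved with hidden mixed actions}

When mixed actions are hidden, the sampling noise conceals the sign of a site, and it does so for longer than waiting does.

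\medskip

\textbf{Proof of the lower bound of Theorem~\ref{TH:hid}.} Take $n=1$ and $H=(1)$, so that $b$ and $\sigma(k)$ are scalars. Set
\[
N=\big\lfloor(\gamma^2T/18)^{1/4}\big\rfloor,\qquad B=\lceil N^2/\gamma^2\rceil,\qquad\delta=\frac\gamma{4\Lambda N}.
\]
Then $N\ge1$ and $(2N+1)^2B\le18N^4/\gamma^2\le T$. Throughout the phase of site $k$, player~2 plays the table
\[
V_k(\xi)=\Big(\delta\big(1-\sigma(k)b\big)-\langle k/N,a_k(\xi)\rangle,\ \ a_k(\xi)\Big).
\]
By Lemma~\ref{LM:safe}, $f_z(V_k(\xi^{(z)}))$ is $0$ if $k$ is the site of $z$, and at most $2\delta-\gamma/(2N)\le0$ otherwise. This is property (a).

For (b), note that $f_{k/N}(V_k(\xi))=\delta(1-\sigma(k)b)$. We use the usual two-point testing argument. Condition on the sites visited so far, on the play before the phase and on the private randomization of player~1. The sign $\sigma(k)$ is still uniform.

Only two coordinates of $j_t$ have a law that depends on this sign, namely the first payoff coordinate of the two actions with $b=\pm\Lambda$. Each of them is a Bernoulli variable with parameter in $[\frac14,\frac34]$, and this parameter moves by $\delta/5$ when the sign changes. The two laws of the observations of the phase thus have Kullback--Leibler divergence at most
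\[
2B\cdot\tfrac{16}3(\delta/5)^2\le B\delta^2/2.
\]
By Pinsker's inequality, their total variation distance is at most $\delta\sqrt B/2$. The component $b_t$ of $\xi_t$ satisfies $|b_t|\le\Lambda$, so that $\E[\sigma(k)b_t]\le\Lambda\delta\sqrt B/2\le\frac12$. Hence (b) holds with $G=B\delta/2$.

Finally, $N^2B\ge cT$ and $N\le\gamma^{1/2}T^{1/4}$. Lemma~\ref{LM:walk} gives
\[
\E\,d_{\cC_0}(\og_T)\ge\frac{c\,\delta}{\Lambda\ln T}\ge\frac{c\,\gamma^{1/2}}{\Lambda^2\ln T}\,T^{-1/4}\ge\frac{c\,\ep^7T^{-3\ep}}{\ln T}\,T^{-1/4},
\]
which is stronger than the claim. \qed

\section{Upper Bounds}\label{SE:upper}

We first recall the block scheme, which reduces the problem to a scalar one. We then solve the scalar problem with the right dependence on $A$.

\subsection{Reduction to scalar losses}

Let $\hat y_t$ be what player~1 observes after stage $t$, that is, $y_t$ or the Dirac mass at $j_t$. In both cases $g_t=g(x_t,\hat y_t)$. Fix $B\le T$, and cut the horizon into $p=\lfloor T/B\rfloor$ blocks of length $B$, followed by fewer than $B$ stages.

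\begin{lemma}\label{LM:block}
Let $r\ge0$. Suppose that, given any $\lambda\in\R^d$ with $\|\lambda\|\le1$ at the start of block $s$, player~1 can play in the block and then select a point $\hat y^s$ such that
\begin{equation}\label{EQ:block}
\sum_{t\in\text{block }s}\langle\lambda,g_t\rangle\le B\min_x\langle\lambda,g(x,\hat y^s)\rangle+r.
\end{equation}
Then, with $c_s=g(x^*(\hat y^s),\hat y^s)$, he can guarantee
\[
\Big\|\og_T-\frac1p\sum_{s\le p}c_s\Big\|\le\frac rB+4\sqrt{\frac BT}.
\]
\end{lemma}

\textbf{Proof.} Let $D_s=\sum_{t\le sB}g_t-B(c_1+\dots+c_s)$. In block $s$, use $\lambda=D_{s-1}/\|D_{s-1}\|$, or $\lambda=0$ if $D_{s-1}=0$. By \eqref{EQ:block}, $\langle\lambda,D_s-D_{s-1}\rangle\le r$. Hence
\[
\|D_s\|^2\le(\|D_{s-1}\|+r)^2+4B^2,
\]
and by induction $\|D_s\|\le sr+2B\sqrt s$. The last stages add at most $2B$ to the total error. \qed

\medskip

The exponential weights algorithm has regret at most $\sqrt{2B\ln A}$ for $B$ losses with values in $[-1,1]$, see~\cite[Theorem~2.2]{CBL06}. So \eqref{EQ:block} holds with $r=\sqrt{2B\ln A}$, when $\hat y^s$ is the average observation of the block.

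\subsection{An auxiliary tool: Competing with the minmax value}

With observed mixed actions, player~1 may select any point in the convex hull of the block. He then only needs to compete with the minmax value of the block, which allows a much smaller $r$.

\begin{lemma}\label{LM:cut}
There is a deterministic rule for choosing $x_t\in\Delta(\cI)$ from $\ell_1,\dots,\ell_{t-1}$ such that, for all $B\ge1$ and all $\ell_1,\dots,\ell_B\in[-1,1]^\cI$,
\[
\sum_{t\le B}\langle\ell_t,x_t\rangle\le B\,\min_x\max_{t\le B}\langle\ell_t,x\rangle+K\sqrt A\,\ln(2A)\ln(2B).
\]
\end{lemma}

The proof uses three classical facts. Let $\mu$ be a probability with density proportional to $e^{-V}$ on a convex body of dimension $A$, where $V$ is convex and continuous.
\begin{itemize}
\item[(F1)] Every closed half-space containing the barycenter of $\mu$ has measure at least $1/e$. This is Gr\"unbaum's inequality, see~\cite{LV07}.
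\item[(F2)] If $V(\frac{w+w'}2)\le\frac12(V(w)+V(w'))-\theta$ for all $w\in E$ and $w'\in E'$, where $E$ and $E'$ are closed subsets of the body, then $\mu(E)\mu(E')\le e^{-2\theta}$. This is the Pr\'ekopa--Leindler inequality applied to the density and its restrictions to $E$ and $E'$, as in Maurey~\cite{Mau91}.
\item[(F3)] $\int V\,d\mu\le\min V+A$, see Fradelizi~\cite{Fra97}. Indeed, we may assume that $\min V=V(0)=0$. Then $\theta^A\int e^{-\theta V}=\int e^{-\theta V(w/\theta)}dw$ is nondecreasing in $\theta$, and we differentiate at $\theta=1$.
\end{itemize}

\textbf{Proof.} Let $\eta=\sqrt A/8$ and $\cK=\Delta(\cI)\times[-1,2]$, a convex body of dimension $A$. Define
\[
\cK_t=\{(x,v)\in\cK\ ;\ \langle\ell_s,x\rangle\le v\text{ for all }s<t\},\qquad\Phi(x,v)=\sum_ix_i\ln x_i+\frac{v^2}2.
\]
Every $\cK_t$ contains $\Delta(\cI)\times[1,2]$, and the oscillation of $\Phi$ on $\cK$ is at most $\ln A+2$. Let $\mu_t$ be the probability on $\cK_t$ with density $Z_t^{-1}\exp(-A\Phi(x,v)-\eta tv)$, and let $(x_t,v_t)$ be its barycenter. The rule is to play $x_t$. Put
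\[
\underline v_t=\min\{v\ ;\ (x,v)\in\cK_t\},\qquad\Delta_t=\langle\ell_t,x_t\rangle-v_t.
\]

\textbf{Part a.} By (F3) and the bound on the oscillation of $\Phi$,
\begin{equation}\label{EQ:level}
v_t-\underline v_t\le\frac{A(\ln A+3)}{\eta t}.
\end{equation}

\textbf{Part b.} We claim that $\mu_t(\cK_{t+1})\le e^{-\eta\Delta_t}$. We may assume that $\Delta_t>0$. Let $E'$ be the part of $\cK_t$ where $\langle\ell_t,x\rangle-v\ge\Delta_t$. It is disjoint from $\cK_{t+1}$, and $\mu_t(E')\ge1/e$ by (F1). For $w=(x,v)\in\cK_{t+1}$ and $w'=(x',v')\in E'$, we have $\|x-x'\|_1+|v-v'|\ge\Delta_t$. By Pinsker's inequality,
\[
\frac{\Phi(w)+\Phi(w')}2-\Phi\Big(\frac{w+w'}2\Big)\ge\frac{\|x-x'\|_1^2+|v-v'|^2}8\ge\frac{\Delta_t^2}{16}.
\]
With $u=\sqrt A\,\Delta_t$, facts (F1) and (F2) thus give
\[
-\ln\mu_t(\cK_{t+1})\ge\max\{-\ln(1-1/e),\ u^2/8-1\}\ge u/8.
\]
For the last inequality, use the first term when $u\le3.6$ and the second one otherwise. This proves the claim. It follows that
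\begin{equation}\label{EQ:drop}
\frac{Z_{t+1}}{Z_t}=\int_{\cK_{t+1}}e^{-\eta v}\,d\mu_t\le e^{-\eta(\underline v_t+\Delta_t)}.
\end{equation}

\textbf{Part c.} Let $v^*=\min_x\max_{t\le B}\langle\ell_t,x\rangle$, attained at $\bar x$. The convex set $\cK_{B+1}$ contains the image of $\Delta(\cI)\times[1,2]$ under the homothety of center $(\bar x,v^*)$ and ratio $1/B$. This image has volume $\mathrm{vol}(\cK)/(3B^A)$, and on it $v\le v^*+3/B$. Since $v\ge-1$ on $\cK$,
\[
\ln\frac{Z_1}{Z_{B+1}}\le\eta Bv^*+8\eta+\ln3+A\big(\ln(AB)+2\big).
\]
Write $\langle\ell_t,x_t\rangle=(v_t-\underline v_t)+(\underline v_t+\Delta_t)$, and sum over $t$ using \eqref{EQ:level} and \eqref{EQ:drop}. We obtain
\[
\sum_{t\le B}\langle\ell_t,x_t\rangle\le Bv^*+8+\frac{\ln3+A(\ln(AB)+2)+A(\ln A+3)(1+\ln B)}\eta,
\]
as required. \qed

\subsection{The exponents $1/3$ and $1/4$ are attained}

\textbf{Proof of the upper bound of Theorem~\ref{TH:obs}.} Suppose first that $A\le\sqrt T$, and take $B=\lceil(AT)^{1/3}\rceil$. In each block, apply Lemma~\ref{LM:cut} to the losses $\ell_t(i)=\langle\lambda,g(i,y_t)\rangle$. By the minimax theorem, the convex hull of the actions of the block contains a point $\hat y^s$ with
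\[
\min_x\langle\lambda,g(x,\hat y^s)\rangle=\min_x\max_t\langle\ell_t,x\rangle.
\]
So \eqref{EQ:block} holds with $r=K\sqrt A\ln(2A)\ln(2T)$. If $A>\sqrt T$, take $B=\lceil\sqrt T\rceil$ and use exponential weights instead. In both cases $\hat y^s\in Q_T$, so the average of the $c_s$ lies in $S(Q_T)$. Lemma~\ref{LM:block} gives the bound. \qed

\medskip

\textbf{Proof of the upper bound of Theorem~\ref{TH:hid}.} Apply Lemma~\ref{LM:block} with a best response $x^*$, with $B=\lceil\sqrt T\rceil$ and with exponential weights. The point $\hat y^s$ is then the empirical distribution of block $s$. Let $y^s\in Q_T$ be the average of the mixed actions of that block. We have
\[
d_\cC(c_s)=\min_xd_\cC(g(x,\hat y^s))\le e_\cC(Q_T)+\max_i\|g(i,\hat y^s)-g(i,y^s)\|.
\]
For each $i$, the vector $g(i,\hat y^s)-g(i,y^s)$ is an average of $B$ martingale differences of norm at most $2$. By Pinelis' inequality~\cite[Theorem~3.5]{Pin94}, its norm exceeds $u$ with probability at most $2e^{-Bu^2/8}$. The maximum over $i$ thus has expectation at most $K\sqrt{\ln(2A)/B}$. The convexity of $d_\cC$ completes the proof. \qed

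\begin{remark}\rm
The measures $\mu_t$ of Lemma~\ref{LM:cut} depend only on the losses. An $\ell_1$-error of $1/B$ in each barycenter therefore adds at most $1$ to $r$. Log-concave sampling~\cite{LV07} reaches this accuracy in randomized polynomial time. Apart from that, the strategy of Theorem~\ref{TH:obs} needs one linear program and one evaluation of $x^*$ per block.
\end{remark}

\subsection{Blackwell's rate is restored for planar targets}

\textbf{Proof of Proposition~\ref{PR:plane}.} We may replace $\cC$ by its intersection with the unit disc, which is nonempty when $e_\cC(Q_T)=0$. Let $h$ be its support function, which is $1$-Lipschitz. Let $r=K\sqrt A\ln(2A)\ln(2T)$ be the error term of Lemma~\ref{LM:cut}. The claim is trivial if $r>T$. Otherwise, take $p=\lceil\sqrt{T/r}\rceil$ evenly spaced unit vectors, and give each of them its own copy of the rule of Lemma~\ref{LM:cut}.

Let $\delta_t=t\,d_\cC(\og_t)$, with $\delta_0=0$. Let $\lambda_t$ be the unit vector pointing from the projection of $\og_{t-1}$ on $\cC$ to $\og_{t-1}$, or any unit vector if $\delta_{t-1}=0$. Blackwell's computation gives $\delta_t^2\le\delta_{t-1}^2+2\delta_{t-1}(\langle\lambda_t,g_t\rangle-h(\lambda_t))+4$. By induction,
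\[
\delta_T\le2\sqrt T+\sum_{t\le T}\big(\langle\lambda_t,g_t\rangle-h(\lambda_t)\big)_+.
\]
At stage $t$, player~1 follows the copy of the grid vector $\lambda$ nearest to $\lambda_t$. He passes the loss $\langle\lambda,g(\cdot,y_t)\rangle$ to this copy only if $\langle\lambda,g_t\rangle>h(\lambda)$. When $e_\cC(Q_T)=0$, the minmax value of the losses it receives is at most $h(\lambda)$. So the terms $(\langle\lambda,g_t\rangle-h(\lambda))_+$ add up to at most $r$ for each copy. Since $\|\lambda-\lambda_t\|\le\pi/p$, we get $\delta_T\le2\sqrt T+pr+2\pi T/p\le K\sqrt{rT}$. \qed

\section{Examples}\label{SE:ex}

\begin{example}\label{EX:round}\rm
This game isolates one round of the main construction. Payoffs are scalar, player~1 chooses a row, the target is $(-\infty,0]$, and $\beta=1/M$.
\[
\begin{tabular}{l|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{$W$}&\multicolumn{1}{c}{$U^+$}&\multicolumn{1}{c}{$U^-$}\\
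\cline{2-4}
guess $+$&$0$&$0$&$1$\\
\cline{2-4}
guess $-$&$0$&$1$&$0$\\
\cline{2-4}
protect&$\beta/2$&$0$&$0$\\
\cline{2-4}
\end{tabular}
\]
Blackwell's condition holds on $\mathrm{conv}\{W,U^+\}$ and on $\mathrm{conv}\{W,U^-\}$. However, $W$ perturbed by a mass $\beta/2$ on each of $U^+$ and $U^-$ gives $\beta/(2+2\beta)$ against every row, just as in \eqref{EQ:perturb}. Suppose that player~2 uses this perturbed action until the first occurrence of $U^+$ or $U^-$, and plays $W$ afterwards. She never leaves one of the two good sets, and player~1 loses at least $1/4$ in expectation over $M$ stages.

After that he knows which row to play, so the loss cannot be repeated in this game. The slopes of Section~\ref{SE:lower} make it repeatable. For a direction that belongs to another site, they refund the cost of protection. $\Diamond$
\end{example}

\begin{example}\rm
Both the plane of sites and Lemma~\ref{LM:compare} are needed in our construction. Take $n=1$. With margin $\gamma$, a round lasts about $N/\gamma$ stages and costs player~1 at most a constant. The obvious vectors $\psi_k=(k/N,1)/\sqrt2$ give $\gamma=1/(2N)$. The $N^2$ rounds then take about $N^4$ stages, so the total loss is $O(\sqrt T)$. With $\gamma$ almost constant but sites on a line, there are about $N$ rounds in $N^2$ stages, and the loss is again $O(\sqrt T)$. With $\gamma$ almost constant and sites in the plane, there are about $N^2$ rounds in $N^3$ stages, which gives $T^{2/3}$. $\Diamond$
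\end{example}

\begin{example}\rm
The lower bounds are not caused by discontinuities of the response function. In $\Gamma_A$, let $x^*(y)$ be the unique minimizer of $d_{\cC_0}(g(x,y))+\|x\|^2/T$. This response function is continuous, although it depends on $T$. If $e_{\cC_0}(Q)=0$, then $S(Q)$ lies within $1/T$ of $\cC_0$, so our bounds hold for $d_{S(Q_T)}(\og_T)$ up to an additive $1/T$.

One may also keep a best response and replace $S(Q)$ by the intersection of the sets $S(Q')$ over all compact convex neighborhoods $Q'$ of $Q$, in the spirit of~\cite{BMS14}. This larger set is still contained in $\cC_0$, because $y\mapsto\min_xd_{\cC_0}(g(x,y))$ is continuous. $\Diamond$
\end{example}

\section{Conclusion}

Not knowing the set in which the opponent plays has a polynomial cost. Over the class of finite games, Blackwell's exponent $1/2$ drops to $1/3$ when mixed actions are observed, and to $1/4$ when they are hidden. The first loss comes from actions that the opponent uses only once, and that behave like the quitting actions of a Big-Match game.

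We have not determined the exact exponent for each fixed number of actions. With observed mixed actions, Theorem~\ref{TH:obs} places it between $1/3$ and $1/3+O(A^{-1/6})$ for large $A$, and we made no attempt to find the smallest game in which Blackwell's rate fails. We also leave open the case of planar payoffs with an arbitrary response function, and that of response functions with a fixed Lipschitz constant.

\end{document}
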